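\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bsi}{\boldsymbol{\psi}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tr}{{\rm tr}}
\numberwithin{equation}{section}

\title{{\bf R\'{e}nyi-entropy uncertainty relations with an optimal
remainder and a stronger overlap bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The Maassen--Uffink relation, in the form given by Rastegin for two
POVM's and conjugate R\'{e}nyi entropies, is strengthened in both its
versions. In the state-dependent bound, the moduli of the overlaps
are replaced by their signed real parts, and an explicit remainder is
added. The remainder depends on one outcome distribution, is positive
unless that distribution is flat, and is the best possible for every
distribution. The state-independent bound $-2\ln c$, where $c$ is the
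maximal overlap, is replaced by an explicit function of $c$ that is
strictly larger whenever $c^{-2}$ is not an integer. The best
dimension-free bound in terms of $c$ is found up to $o(c^2)$. For the
Shannon entropies it equals $-2\ln c-c^2\theta\ln\theta+o(c^2)$, where
$\theta$ is the fractional part of $c^{-2}$.

\vspace{3mm}
03.65.Ta, 03.67.-a
\end{abstract}

\section{Introduction}

Entropies measure the uncertainty of a quantum measurement without
reference to the values assigned to its outcomes. Deutsch
\cite{deutsch} bounded the sum of the Shannon entropies for two bases
in terms of their maximal overlap $c$. Maassen and Uffink
\cite{maass} raised the bound to $-2\ln c$, and Krishna and
Parthasarathy \cite{krishna} carried it over to generalized
measurements. Rastegin \cite{rast08} proved that any two POVM's and
any state satisfy
\begin{equation}
H_{\alpha}(\sM|\rho)+H_{\beta}(\sN|\rho)\geq-2\ln f\geq-2\ln c
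\ , \qquad 1/\alpha+1/\beta=2 \ , \label{old}
\end{equation}
where $H_\alpha$ is the R\'{e}nyi entropy and $f$ is a state-dependent
overlap. He later replaced $f$ by a quantity $g\leq f$ \cite{rast11}.
The subject is reviewed in Ref.~\cite{review}.

Most later improvements use more information about the measurements.
Coles and Piani \cite{coles} averaged the largest overlaps of the
individual outcomes, for the Shannon entropies. Rudnicki, Pucha{\l}a
and \.{Z}yczkowski \cite{rpz} used further entries of the overlap
matrix and the norms of its submatrices. For two given bases, the
exact minimum of the entropic sum can be expressed through
$\ell^p\to\ell^q$ norms of this matrix \cite{schwonnek,riccardi}. These
norms are themselves defined by a nonconvex optimization.

Less is known about what follows from $c$ alone. De Vicente and
S\'{a}nchez-Ruiz \cite{vicente} improved $-2\ln c$ for large $c$. Zozor,
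Bosyk and Portesi \cite{zozor} asked for the optimal $c$-dependent
bound and found it for bases with $c>1/\sqrt2$. For $c\leq1/2$ their
bound does not exceed $-2\ln c$. Abdelkhalek {\it et al.} \cite{abdel}
showed that two bases can attain $-2\ln c$ only if both distributions
are flat and $c^{-2}$ is an integer. This gives no estimate of the
excess, and it allows the excess to vanish as the dimension grows. To
our knowledge, $-2\ln c$ has remained the best bound in terms of $c$
alone throughout the range $c\leq1/2$.

In the present work both bounds in Eq.~(\ref{old}) are improved. We
first replace $f$ by a smaller, one-sided overlap and find the exact
remainder that can be added in terms of one outcome distribution
(Theorem 7 and Corollary 8). This also strengthens the Coles--Piani
bound for two bases and a pure state, and extends it to the R\'{e}nyi
entropies. We then prove a dimension-free improvement of $-2\ln c$ for
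every $c$ at which one is possible (Theorem 9). Finally, we determine
the leading term of the optimal improvement as $c\to0$ (Theorem 10).

\section{Background}

All spaces are finite-dimensional, and all measurements have finitely
many outcomes. The R\'{e}nyi entropy of a probability distribution is
\begin{equation}
H_{\alpha}(p):=\frac{1}{1-\alpha}\>\ln\sum\nolimits_i p_i^{\alpha} \ ,
\end{equation}
and its limit $H_1$ is the Shannon entropy. Throughout the paper,
$\alpha,\beta\in(1/2,\infty)$ satisfy $1/\alpha+1/\beta=2$. A
distribution is {\it flat} if its nonzero entries are equal. We write
$z_+:=\max\{z,0\}$, and $\|\cdot\|_r$ denotes the $\ell^r$ or $L^r$
norm. A {\it contraction} is a matrix that does not increase the
$\ell^2$ norm.

Two POVM's $\{\sM_i\}$ and $\{\sN_j\}$ and a state $\rho$ generate the
probabilities $p_i=\tr\{\sM_i\rho\}$ and $q_j=\tr\{\sN_j\rho\}$, with
entropies $H_\alpha(\sM|\rho)$ and $H_\beta(\sN|\rho)$. Omitting the
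outcomes of zero probability, we define a real matrix $\sT$ and its
largest entries by
\begin{equation}
t_{ij}:=\frac{{\rm Re}\>\tr\{\sM_i\sN_j\rho\}}{\sqrt{p_iq_j}} \ ,\qquad
\gamma_i:=\max_j t_{ij} \ ,\qquad \gamma:=\max_i\gamma_i
\ . \label{tdef}
\end{equation}
The numerator is the Margenau--Hill quasiprobability \cite{marg}. No
modulus is taken in Eq.~(\ref{tdef}). Exchanging the two POVM's
transposes $\sT$ and leaves $\gamma$ unchanged.

The overlaps used in Refs.~\cite{rast11,krishna} are, respectively,
\begin{equation}
g:=\max_{ij}\frac{|\tr\{\sM_i\sN_j\rho\}|}{\sqrt{p_iq_j}} \ ,\qquad
\bar f:=\max_{ij}\|\sM_i^{1/2}\sN_j^{1/2}\| \ .
\end{equation}
The maximal overlap $\bar f$ is the number called $c$ in Section 1.
The quantity $f$ is the largest value of $g$ on the vectors of a
spectral decomposition
$\rho=\sum_\lambda\lambda\,\bsi_\lambda\bsi_\lambda^\dagger$, and
$f\leq\bar f$ \cite{rast08}. Let $p^{(\lambda)}$ and $q^{(\lambda)}$
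be the distributions in the state $\bsi_\lambda$. The Cauchy--Schwarz
inequality gives
$|\tr\{\sM_i\sN_j\rho\}|\leq
f\sum_\lambda\lambda\,(p_i^{(\lambda)}q_j^{(\lambda)})^{1/2}
\leq f\sqrt{p_iq_j}$. Hence
\begin{equation}
\gamma\leq\max_{ij}|t_{ij}|\leq g\leq f\leq\bar f\leq1
\ . \label{chain}
\end{equation}

To a nonzero vector $y$ with nonnegative entries we assign the
function
\begin{equation}
a(s):=\sum\nolimits_j(y_j-s)_+ \qquad (s\geq0) \ . \label{adef}
\end{equation}
Taking $y_j=\sqrt{q_j}$, we define the remainder $\Delta_\beta(q)$ by
\begin{equation}
K_\alpha(q):=\frac{1}{\alpha-1}\>
\ln\left\{2\alpha\int_0^\infty a(s)^{2\alpha-1}ds\right\} ,\qquad
\Delta_\beta(q):=H_\beta(q)-K_\alpha(q) \ . \label{kdef}
\end{equation}
Since $2\int a\,ds=1$, the limit $\alpha\to1$ exists and equals
$K_1(q):=1+4\int a\ln a\,ds$.

The integral in Eq.~(\ref{kdef}) is a finite sum. Arrange the entries
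so that $y_1\geq\ldots\geq y_n>y_{n+1}=0$, and put
\begin{equation}
a_k:=\sum_{j=1}^k(y_j-y_{k+1}) \ ,\qquad
w_k:=\frac{1}{k(k+1)}\quad(k<n) \ ,\qquad w_n:=\frac1n
\ . \label{akdef}
\end{equation}
Then $a(y_{k+1})=a_k$, and $a$ has slope $-k$ on $(y_{k+1},y_k)$. With
$a_0=0$, we get
\begin{equation}
2\alpha\int_0^\infty a^{2\alpha-1}ds
=\sum_{k=1}^n\frac{a_k^{2\alpha}-a_{k-1}^{2\alpha}}{k}
=\sum_{k=1}^n w_k\,a_k^{2\alpha} \ . \label{finsum}
\end{equation}

For the state-independent bounds we need the Riesz--Thorin theorem
\cite{berg}. For $0\leq\tau\leq1$, let $\|\sT\|_{[\tau]}$ be the norm
of a matrix $\sT$ as a map from complex $\ell^{2/(1+\tau)}$ to complex
$\ell^{2/(1-\tau)}$. Thus $\|\sT\|_{[0]}$ is the operator norm and
$\|\sT\|_{[1]}=\max|t_{ij}|$. For $\tau=1-1/\alpha$ the two exponents
are $2\beta$ and $2\alpha$.

{\bf Lemma 1} {\it For every nonzero matrix $\sT$, the function
$\tau\mapsto\ln\|\sT\|_{[\tau]}$ is convex on $[0,1]$.}

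\section{Truncation of amplitudes}

We begin with two properties of the matrix (\ref{tdef}). They hold
directly for POVM's and mixed states, so no Naimark extension is
needed.

{\bf Proposition 2} {\it The matrix (\ref{tdef}) is a contraction, and
$\sT y=x$ for $x_i=\sqrt{p_i}$ and $y_j=\sqrt{q_j}$. In particular,
all $\gamma_i$ are positive.}

{\bf Proof} If $q_j=0$ then $\sN_j\rho=0$. The omitted outcomes thus
contribute nothing to $\sum_j\tr\{\sM_i\sN_j\rho\}=p_i$, whence
$\sT y=x$. Given a real vector $u$, put $\lambda_i=u_i/x_i$, with
$\lambda_i=0$ for the omitted outcomes. The operator
$\mathsf{A}=\sum_i\lambda_i\sM_i$ satisfies
\begin{equation}
\sum\nolimits_i\lambda_i^2\,\sM_i-\mathsf{A}^2=\sum\nolimits_i
(\lambda_i\mathbf{I}-\mathsf{A})\,\sM_i\,(\lambda_i\mathbf{I}-\mathsf{A})
\geq0 \ ,
\end{equation}
so that $\tr\{\mathsf{A}^2\rho\}\leq\|u\|_2^2$. Likewise,
$\mathsf{B}=\sum_j(v_j/y_j)\sN_j$ satisfies
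$\tr\{\mathsf{B}^2\rho\}\leq\|v\|_2^2$ for real $v$. By the
Cauchy--Schwarz inequality,
$\langle u,\sT v\rangle={\rm Re}\>\tr\{\mathsf{A}\mathsf{B}\rho\}
\leq\|u\|_2\|v\|_2$. $\blacksquare$

The next step is to cut $y$ at a variable height and estimate the two
parts in different norms. This device comes from real interpolation
\cite{berg}. Jodeit and Torchinsky \cite{jodeit} obtained
rearrangement inequalities of this kind for operators bounded on $L^2$
and from $L^1$ to $L^\infty$. We need a version that loses no constant
and uses only upper bounds on the entries.

Let $\sT$ be any real contraction, and let $\gamma_i>0$ be any numbers
with $t_{ij}\leq\gamma_i$. Suppose that $y\neq0$ and $x=\sT y$ have
nonnegative entries. The function (\ref{adef}) decreases strictly from
$\|y\|_1$ to $0$ on $[0,\|y\|_\infty]$. We can therefore define $E$,
$G$ and $R$ on $[0,\infty)$ by
\begin{equation}
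E(a(s)):=\sum\nolimits_j\min\{y_j,s\}^2 \ ,\quad
G(t):=\sum\nolimits_i(x_i-\gamma_it)_+^2 \ ,\quad R:=E-G \ ,
\end{equation}
with $E(t):=0$ for $t\geq\|y\|_1$. Put
$C_\alpha:=\alpha(2\alpha-1)(2\alpha-2)$.

{\bf Proposition 3} {\it Under these assumptions $R\geq0$, and
\begin{equation}
\sum\nolimits_i\gamma_i^{2-2\alpha}x_i^{2\alpha}
+C_\alpha\int_0^\infty t^{2\alpha-3}R(t)\,dt
=2\alpha\int_0^\infty a(s)^{2\alpha-1}ds \label{ident}
\end{equation}
for $\alpha>1$. If $\|x\|_2=\|y\|_2$, then Eq.~(\ref{ident}) holds for
all $\alpha>1/2$.}

{\bf Proof} Let $y=y'+y''$, where $y'$ has nonnegative entries. Then
$(\sT y')_i\leq\gamma_i\|y'\|_1$, so that
$x_i-\gamma_i\|y'\|_1\leq(\sT y'')_i$. Since $\sT$ is a contraction,
\begin{equation}
G(\|y'\|_1)\leq\|y''\|_2^2 \ . \label{split}
\end{equation}
The choice $y_j'=(y_j-s)_+$ gives $G\leq E$ on $[0,\|y\|_1]$. In
particular $G(\|y\|_1)=0$, so $G$ also vanishes beyond this point.
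Thus $R\geq0$.

Both $E$ and $G$ are Lipschitz functions of bounded support. Except at
finitely many points, the derivative of $\sum_j\min\{y_j,s\}^2$ equals
$-2s\,a'(s)$. For $\alpha>1/2$ we therefore have
\begin{align}
-\int_0^\infty t^{2\alpha-2}E'(t)\,dt
&=-\int_0^{\|y\|_\infty}2s\,a^{2\alpha-2}a'\,ds
=\frac{2}{2\alpha-1}\int_0^\infty a^{2\alpha-1}ds \ , \\
-\int_0^\infty t^{2\alpha-2}G'(t)\,dt
&=\frac{1}{\alpha(2\alpha-1)}
\sum\nolimits_i\gamma_i^{2-2\alpha}x_i^{2\alpha} \ .
\end{align}
Subtract the second line from the first, multiply by
$\alpha(2\alpha-1)$ and integrate by parts. This gives
Eq.~(\ref{ident}), provided that $t^{2\alpha-2}R(t)\to0$ as $t\to0$.
The condition holds for $\alpha>1$. If $\|x\|_2=\|y\|_2$, then $R(0)=0$
and $R(t)=O(t)$, so it holds for all $\alpha>1/2$. $\blacksquare$

{\bf Proposition 4} {\it For every distribution $q$ we have
$\Delta_\beta(q)\geq0$, with equality if and only if $q$ is flat.}

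{\bf Proof} Put $m=2\alpha-1$. The function $s\mapsto(y_j-s)_+$ has
$L^m$ norm $(2\alpha)^{-1/m}y_j^{2\beta}$. For $\alpha>1$ the Minkowski
inequality gives
\begin{equation}
2\alpha\int_0^\infty a^m\,ds\leq
\Bigl(\sum\nolimits_j y_j^{2\beta}\Bigr)^m \ , \label{mink}
\end{equation}
and for $1/2<\alpha<1$ it gives the opposite inequality \cite{hardy}.
In both cases equality holds exactly when the functions $(y_j-s)_+$
are proportional, that is, when $q$ is flat. Since
$m/(\alpha-1)=1/(1-\beta)$, the claim follows for $\alpha\neq1$. For
$\alpha=1$, integration shows that
\begin{equation}
\Delta_1(q)=2\sum\nolimits_j\int_0^{y_j}2(y_j-s)\>
\ln\frac{2(y_j-s)}{q_j\cdot2a(s)}\>ds \ .
\end{equation}
This is twice the mutual information of the joint density $2(y_j-s)_+$,
whose marginals are $q_j$ and $2a(s)$. It is nonnegative, and it
vanishes under the same condition of proportionality. $\blacksquare$

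\section{Contractions with bounded entries}

For a number $0<c\leq1$, we write from now on
\begin{equation}
\nu:=c^{-2} \ ,\qquad \theta:=\nu-\lfloor\nu\rfloor \ .
\end{equation}
Let ${\cal C}(c)$ be the set of nonzero complex contractions, of
arbitrary size, with all $|t_{ij}|\leq c$. On this set Lemma 1 gives
$\|\sT\|_{[\tau]}\leq c^\tau$, which is the estimate behind
Eq.~(\ref{old}). The next two statements improve it. They are proved
in Appendices A and B.

{\bf Proposition 5} {\it Every $\sT\in{\cal C}(c)$ satisfies}
\begin{equation}
\|\sT\|_{[1/2]}^{-4}\geq\nu+\frac17\>\min\{\theta,1-\theta\}
\ . \label{prop5}
\end{equation}

{\bf Proposition 6} {\it Fix $\alpha>1$ and put $\tau=1-1/\alpha$. As
$c\to0$,
\begin{equation}
c^{2-2\alpha}\>\|\sT\|_{[\tau]}^{2\alpha}\leq
1-\frac{\theta-\theta^\alpha-o(1)}{\nu} \label{prop6}
\end{equation}
uniformly in $\sT\in{\cal C}(c)$.}

\section{The main results}

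We first establish the state-dependent relations.

{\bf Theorem 7} {\it Any two POVM's and any state $\rho$ satisfy
\begin{equation}
\frac{1}{1-\alpha}\>\ln\sum\nolimits_i
p_i^\alpha\,\gamma_i^{2-2\alpha}+H_\beta(\sN|\rho)\geq\Delta_\beta(q)
\label{theor7}
\end{equation}
for conjugate orders different from one. For the Shannon entropies,}
\begin{equation}
H_1(\sM|\rho)+H_1(\sN|\rho)\geq
-2\sum\nolimits_i p_i\ln\gamma_i+\Delta_1(q) \ . \label{theor7s}
\end{equation}

{\bf Proof} By Proposition 2, the identity (\ref{ident}) applies to
the unit vectors $x_i=\sqrt{p_i}$ and $y_j=\sqrt{q_j}$. We have
$R\geq0$, and $C_\alpha$ has the sign of $\alpha-1$. Hence
$\sum_ip_i^\alpha\gamma_i^{2-2\alpha}$ is at most
$\exp\{(\alpha-1)K_\alpha(q)\}$ for $\alpha>1$, and at least this number
for $\alpha<1$. In both cases the first term in Eq.~(\ref{theor7}) is
at least $-K_\alpha(q)$, as required. The limit $\alpha\to1$ gives
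Eq.~(\ref{theor7s}). $\blacksquare$

The first term in Eq.~(\ref{theor7}) increases with each $\gamma_i$,
so every $\gamma_i$ may be replaced by $\gamma$. The two POVM's may
also be exchanged. This yields the next inequality. The measurements
that attain it are constructed in Appendix C.

{\bf Corollary 8} {\it Any two POVM's and any state $\rho$ satisfy
\begin{equation}
H_\alpha(\sM|\rho)+H_\beta(\sN|\rho)\geq-2\ln\gamma
+\max\bigl\{\Delta_\alpha(p),\Delta_\beta(q)\bigr\} \ , \label{corol8}
\end{equation}
where $1/\alpha+1/\beta=2$. For every distribution $q$ there are two
POVM's and a pure state such that $\sN$ generates $q$ and the
left-hand side equals $-2\ln\gamma+\Delta_\beta(q)$ for all conjugate
orders at once.}

Thus $\Delta_\beta(q)$ is the largest function of $q$ that can be added
to $-2\ln\gamma$. By Eq.~(\ref{chain}) and Proposition 4, the relation
(\ref{corol8}) implies Eq.~(\ref{old}) and its refinement in
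Ref.~\cite{rast11}. It is strictly stronger than both whenever one of
the two distributions is not flat.

We turn to bounds that depend only on the overlap. By symmetry it is
enough to take $\alpha\geq1$.

{\bf Theorem 9} {\it Let two POVM's have maximal overlap $\bar f=c$.
Then for every state $\rho$,
\begin{equation}
H_\alpha(\sM|\rho)+H_\beta(\sN|\rho)\geq-2\ln c
+\frac{1}{\max\{1,\alpha-1\}}\>
\ln\left(1+\frac{c^2}{7}\>\min\{\theta,1-\theta\}\right) ,
\label{theor9}
\end{equation}
where $\alpha\geq1$ and $1/\alpha+1/\beta=2$. For a given state, the
same bound holds with $c=f$ or $c=g$.}

{\bf Proof} In each case the matrix (\ref{tdef}) belongs to
${\cal C}(c)$. By Lemma 1, the function
\begin{equation}
\Gamma(\tau):=2\tau\ln c-2\ln\|\sT\|_{[\tau]}
\end{equation}
is concave and nonnegative on $[0,1]$. Hence $\Gamma(\tau)/\tau$ is
nonincreasing. Let $\alpha>1$ and $\tau=1-1/\alpha$. The vectors of
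Proposition 2 satisfy $2\ln\|x\|_{2\alpha}=-\tau H_\alpha(p)$ and
$2\ln\|y\|_{2\beta}=\tau H_\beta(q)$. From
$\|x\|_{2\alpha}\leq\|\sT\|_{[\tau]}\|y\|_{2\beta}$ we then obtain
\begin{equation}
H_\alpha(p)+H_\beta(q)\geq-2\ln c+\Gamma(\tau')/\tau'
\qquad(\tau\leq\tau'\leq1) \ . \label{viagam}
\end{equation}
In the limit $\alpha\to1$, this holds for the Shannon entropies with
any $\tau'\in(0,1]$.

By Proposition 5, $2\Gamma(1/2)$ is at least the last logarithm in
Eq.~(\ref{theor9}). For $\alpha\leq2$ take $\tau'=1/2$. For $\alpha>2$
take $\tau'=\tau$. Concavity and $\Gamma(1)\geq0$ then give
$\Gamma(\tau)\geq2(1-\tau)\Gamma(1/2)$, and
$(1-\tau)/\tau=1/(\alpha-1)$. $\blacksquare$

Let $B_\alpha(c)$ be the infimum of
$H_\alpha(\sM|\rho)+H_\beta(\sN|\rho)$ over all dimensions, all pairs
of POVM's with $\bar f=c$, and all states. This is the dimension-free
version of the optimal bound sought in Ref.~\cite{zozor}. Put
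\begin{equation}
\kappa_\alpha(\theta):=\frac{\theta-\theta^\alpha}{\alpha-1}
\quad(\alpha>1) \ ,\qquad \kappa_1(\theta):=-\theta\ln\theta \ .
\end{equation}

{\bf Theorem 10} {\it Fix $\alpha\in[1,\infty)$. Then
$B_\alpha(c)=-2\ln c$ if and only if $c^{-2}$ is an integer. As
$c\to0$,
\begin{equation}
B_\alpha(c)=-2\ln c+c^2\kappa_\alpha(\theta)+o(c^2) \ . \label{theor10}
\end{equation}
Both assertions remain true if the infimum is restricted to
orthonormal bases and pure states.}

{\bf Proof} Appendix C provides two bases with maximal overlap $c$ and
a pure state for which $q=(1,0,\ldots)$ and
$p=(c^2,\ldots,c^2,\theta c^2,0,\ldots)$. Therefore
\begin{equation}
B_\alpha(c)\leq-2\ln c-\frac{1}{\alpha-1}\>
\ln\bigl(1-c^2(\theta-\theta^\alpha)\bigr) \ , \label{upper}
\end{equation}
and $B_1(c)\leq-2\ln c+c^2\kappa_1(\theta)$. Together with Theorem 9,
this proves the first assertion. It also gives the upper bound in
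Eq.~(\ref{theor10}).

For fixed $\alpha'>1$ and $\tau'=1-1/\alpha'$, Proposition 6 gives
\begin{equation}
\frac{\Gamma(\tau')}{\tau'}=-\frac{1}{\alpha'-1}\>
\ln\Bigl(c^{2-2\alpha'}\|\sT\|_{[\tau']}^{2\alpha'}\Bigr)
\geq c^2\kappa_{\alpha'}(\theta)-o(c^2) \ .
\end{equation}
If $\alpha>1$, the lower bound follows from Eq.~(\ref{viagam}) with
$\alpha'=\alpha$. If $\alpha=1$, every $\alpha'>1$ is allowed, and
$\kappa_1(\theta)-\kappa_{\alpha'}(\theta)\leq
\frac12(\alpha'-1)\,\theta\ln^2\theta\leq\alpha'-1$.
We let $c\to0$ and then $\alpha'\to1$. $\blacksquare$

\section{Discussion}

Each of the two changes made in Corollary 8 can produce an arbitrarily
large gain. For the first construction of Appendix C, with $n\geq2$
distinct probabilities, we have $f=g=(n-1)\gamma$. Passing to $\gamma$
then adds $2\ln(n-1)$ to the bound. To estimate the remainder, note
that $H_1(q)=-3-4\int a\ln s\,ds$, and so
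\begin{equation}
\Delta_1(q)=-4-4\int_0^\infty a(s)\ln\bigl(s\,a(s)\bigr)\,ds \ .
\end{equation}
Take $q_j=1/(jL)$ for $j\leq n$, where $L=\sum_{j\leq n}1/j$. Only the
labels $j<1/(Ls^2)$ contribute to $a(s)$, whence $s\,a(s)\leq2/L$. It
follows that $\Delta_1(q)\geq2\ln(L/2)-4$, which grows as $2\ln\ln n$.

The relation (\ref{corol8}) is also attained by familiar measurements.
Let $\{\mathsf{m}_i\}$ and $\{\mathsf{n}_j\}$ be mutually unbiased
bases in dimension $d$, with
$\langle\mathsf{m}_1,\mathsf{n}_1\rangle=d^{-1/2}$. Consider a unit
vector $\bsi=A\,\mathsf{n}_1+B\,\mathsf{m}_1$ with $A,B>0$. Then
$a_k=A$ for $k<d$ and $a_d=A+B\sqrt d$, while
$p=d^{-1}(a_d^2,A^2,\ldots,A^2)$. By Eq.~(\ref{finsum}),
\begin{equation}
H_\alpha(p)+H_\beta(q)=\ln d+\Delta_\beta(q) \ .
\end{equation}
So Eq.~(\ref{corol8}) is an equality along the whole arc from
$\mathsf{n}_1$ to $\mathsf{m}_1$. The bound $\ln d$ is attained only
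at the ends of this arc.

For two bases, Coles and Piani \cite{coles} bound the sum of the
Shannon entropies by
$-2\sum_ip_i\ln\max_j|\langle\mathsf{m}_i,\mathsf{n}_j\rangle|$ plus
the von Neumann entropy of $\rho$. We have
$\gamma_i\leq\max_j|\langle\mathsf{m}_i,\mathsf{n}_j\rangle|$. Hence
Eq.~(\ref{theor7s}) is strictly stronger for every pure state with
nonflat $q$. For mixed states we make no such claim, because our bound
has no von Neumann term.

Ref.~\cite{rast08} illustrates Eq.~(\ref{old}) by the discrimination of
$\mathbf{e}_0$ and $(\mathbf{e}_0+\mathbf{e}_1)/\sqrt2$. There $\sM$
is the optimal unambiguous measurement and $\sN$ is the Helstrom
measurement. In the state $\mathbf{e}_0$ one finds
$p=(1-2^{-1/2},0,2^{-1/2})$, $q=(\cos^2\frac\pi8,\sin^2\frac\pi8)$,
$\gamma_1^2=1/2$ and $\gamma_3^2=\sqrt2-1$. The sum of the Shannon
entropies is about $1.02$. Equation (\ref{old}) gives
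$\ln2\approx0.69$. Equation (\ref{theor7s}) gives about $0.97$, of
which $\Delta_1(q)=2H_1(q)-\ln2\approx0.14$.

The gain in Theorem 9 is of order $c^2$. By Eq.~(\ref{upper}), no
bound in terms of $c$ alone can gain more than this order. The gain
does not follow from the bounds of Refs.~\cite{coles,rpz}, although
these use more data. Take as overlap matrix the tensor product of the
Fourier matrix of order 9 and a plane rotation with squared cosine
$2/3$. Then $c^{-2}=27/2$, and every row and column has nine entries
of modulus $c$. The state-independent bounds of Ref.~\cite{coles} and
the three hybrid bounds of Ref.~\cite{rpz} all reduce to $\ln(27/2)$.
The majorization bounds of Ref.~\cite{rpz} are at most $\ln8$, since a
$6\times3$ submatrix has norm one. Theorem 9 gives $\ln(27/2+1/14)$.
(This example serves only to compare the general bounds; its exact
minimum is accessible through additivity \cite{schwonnek}.)

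Some questions remain open. We have not determined $B_\alpha(c)$
exactly for noninteger $c^{-2}>2$, and the constant $1/7$ has not been
optimized. We have also not treated entropies conditioned on a quantum
memory \cite{berta}.

\appendix

\section{Proof of Proposition 5}

We work with the equations satisfied by extremal vectors, an idea
taken from Riesz's original proof of his theorem \cite{riesz}. Let
$\alpha>1$, $r=2\alpha$, $r'=2\beta$ and $\mu=\|\sT\|_{[1-1/\alpha]}$.
Choose $u$ and $v$ with $\|u\|_{r'}=\|v\|_{r'}=1$ and
$\langle u,\sT v\rangle=\mu$. After multiplying the rows and columns
of $\sT$ by phases, we may assume that $u$ and $v$ have nonnegative
entries. Next replace $\sT$ by the average of $\sT$ and its complex
conjugate. This increases none of the norms and preserves
$\langle u,\sT v\rangle$. So we may assume that $\sT\in{\cal C}(c)$ is
real, with the same $\mu$. The equality condition in H\"{o}lder's
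inequality now gives
\begin{equation}
(\sT v)_i=\mu\,u_i^{r'-1} \ ,\qquad
(\sT^\dagger u)_j=\mu\,v_j^{r'-1} \ . \label{stat}
\end{equation}

In the rest of this appendix $\alpha=2$, so that $r'-1=1/3$. From the
first of Eqs.~(\ref{stat}) we get
\begin{equation}
\mu^2\sum\nolimits_iu_i^{2/3}\leq\sum\nolimits_jv_j^2 \ ,\qquad
\mu\>\max_iu_i^{1/3}\leq c\sum\nolimits_jv_j \ . \label{two}
\end{equation}
The same inequalities hold with $u$ and $v$ exchanged. Let $z\in[0,1]$
run over the numbers $(u_iv_j)^{1/3}$ divided by their maximum, and put
$Z_k=\sum z^k$. By normalization, that maximum equals $Z_4^{-1/4}$.
Multiplying each inequality in (\ref{two}) by its counterpart, we
obtain
\begin{equation}
P:=Z_2Z_4/Z_6\leq\mu^{-4} \ ,\qquad Q:=Z_3^2/Z_4\geq\nu^2\mu^4 \ .
\end{equation}
Write $\mu^{-4}=\nu+\delta$, where $\delta\geq0$ by Lemma 1. We may
assume $\delta\leq1/4$, since otherwise Eq.~(\ref{prop5}) already
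holds. We have
\begin{equation}
P\leq\nu+\delta \ ,\qquad Q\geq\nu^2/(\nu+\delta)\geq\nu-\delta
\ . \label{pq}
\end{equation}

Put $P_0=Z_2+Z_4-Z_6$, $Q_0=2Z_3-Z_4$ and $\xi=(Z_3-Z_4)^2/Z_4$. Then
$Q=Q_0+\xi$. The $Z_k$ are nonincreasing in $k$, so the
Cauchy--Schwarz inequality gives
\begin{equation}
P-P_0=\frac{(Z_2-Z_6)(Z_4-Z_6)}{Z_6}\geq
\frac{(Z_2-Z_3)(Z_4-Z_5)}{Z_4}\geq\xi \ .
\end{equation}
Thus $P_0-Q_0\leq P-Q\leq2\delta$, that is,
\begin{equation}
\sum\omega(z)\leq2\delta \ ,\qquad
\omega(z):=z^2(1-z)(1-z+z^2+z^3) \ . \label{omega}
\end{equation}
Since $\omega(z)\geq z^3(1-z)$ and $Z_4\geq1$, it follows that
$\xi\leq4\delta^2\leq\delta$.

We need two polynomial identities:
\begin{align}
5\,\omega(z)-2(2z^3-z^4)&=z^2\,[\,5-14z+12z^2-5z^4\,] \ , \\
3\,\omega(z)-1+(z^2+z^4-z^6)&=(1-z)\,[\,4z^5+4z^4-3z^3+3z^2-z-1\,] \ .
\end{align}
The first bracket equals $1/81$ at $z=2/3$. It is decreasing on
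$[0,1]$, because $24z-20z^3\leq16\sqrt{2/5}<14$. The second bracket
equals $23/243$ at $z=2/3$. Its derivative $20z^4+z^2(16z-9)+(6z-1)$
is positive for $z\geq2/3$. Therefore
\begin{equation}
2z^3-z^4\leq\tfrac52\,\omega(z)\quad(z\leq\tfrac23) \ ,\qquad
z^2+z^4-z^6\geq1-3\,\omega(z)\quad(z\geq\tfrac23) \ .
\end{equation}
On all of $[0,1]$ we also have $2z^3-z^4\leq1$ and $z^2+z^4-z^6\geq0$.

Let $n$ be the number of entries $z$ exceeding $2/3$. By
Eq.~(\ref{omega}), $Q_0\leq n+5\delta$ and $P_0\geq n-6\delta$. Using
Eq.~(\ref{pq}), we find
\begin{equation}
\nu-\delta\leq Q_0+\xi\leq n+6\delta \ ,\qquad
n-6\delta\leq P_0\leq\nu+\delta \ .
\end{equation}
Hence $7\delta\geq|\nu-n|\geq\min\{\theta,1-\theta\}$, which is
Eq.~(\ref{prop5}).

\section{Proof of Proposition 6}

The idea is that one of the two extremal vectors must be nearly flat.
The second derivative of the function $R$, suitably rescaled, then
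takes values in $\theta+\mathbb{Z}$, and this keeps $R$ away from zero.

It suffices to prove Eq.~(\ref{prop6}) along an arbitrary sequence of
matrices with $\nu\to\infty$. The symbols $O$ and $o$ refer to this
sequence. We keep $r$, $r'$, $\mu$, $u$, $v$ and the reduction to real
$\sT$ from the first paragraph of Appendix A, and we put $m=r-1>1$.
Since $\theta-\theta^\alpha\leq1$, we may assume that
\begin{equation}
c^{2-r}\mu^r\geq1-1/\nu \ . \label{near}
\end{equation}
Let $y$ be a positive multiple of $v$. By Eq.~(\ref{stat}), $x=\sT y$
has nonnegative entries and $\|x\|_r=\mu\|y\|_{r'}$. Proposition 3
with $\gamma_i=c$ and the homogeneous inequality (\ref{mink}) give
\begin{equation}
c^{2-r}\mu^r\,\|y\|_{r'}^r+C_\alpha\int_0^\infty t^{r-3}R(t)\,dt
=r\,\|a\|_m^m\leq\|y\|_{r'}^r \ . \label{star}
\end{equation}

{\it Step 1: each extremal vector concentrates at one height.}
For $\eta>0$, the function $\phi_\eta(s)=r^{1/m}\eta^{-r'}(\eta-s)_+$
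has unit norm in $L^m(0,\infty)$. Put
$\chi(\eta)=1-\frac12\|\phi_\eta+\phi_1\|_m$. By scaling,
$\frac12\|\phi_\eta+\phi_{\eta'}\|_m=1-\chi(\eta/\eta')$. The function
$\chi$ is continuous, and it is positive for $\eta\neq1$ by strict
convexity of $L^m$. As $\eta\to0$, the support of $\phi_\eta$ shrinks
to a point, so $\chi(\eta)=\chi(1/\eta)\to1-2^{1/m-1}>0$. Hence
$\chi_\sigma:=\inf\{\chi(\eta):|\eta-1|\geq\sigma\}$ is positive for
every $\sigma>0$.

Take $y=v$, and let the sums run over the nonzero entries. Then
$r^{1/m}a=\sum_jv_j^{r'}\phi_{v_j}$, and the weights $v_j^{r'}$ sum to
one. By Eqs.~(\ref{near}) and (\ref{star}),
\begin{equation}
1-\frac1\nu\leq\Bigl\|\sum\nolimits_{jl}v_j^{r'}v_l^{r'}\>
\frac{\phi_{v_j}+\phi_{v_l}}{2}\Bigr\|_m
\leq1-\sum\nolimits_{jl}v_j^{r'}v_l^{r'}\,\chi(v_j/v_l) \ .
\end{equation}
So some entry $v_*>0$ of $v$ satisfies
$\sum_jv_j^{r'}\chi(v_j/v_*)\leq1/\nu$. Consequently,
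\begin{equation}
\sum_{j:\>|v_j/v_*-1|\geq\sigma}v_j^{r'}\leq\frac{1}{\nu\chi_\sigma}
\qquad\mbox{for every }\sigma>0 \ . \label{conc}
\end{equation}
The same argument for $\sT^\dagger$ yields an entry $u_*$ of $u$ with
the same property.

{\it Step 2: one of the two heights is not too small.}
Let $\tilde u$ and $\tilde v$ be obtained by setting to zero the
entries that exceed $2u_*$ and $2v_*$, respectively. By
Eq.~(\ref{conc}), the removed parts have $\ell^{r'}$ norm $o(1)$.
Therefore
\begin{equation}
\mu\,(1-o(1))\leq\langle\tilde u,\sT\tilde v\rangle
\leq\|\tilde u\|_2\|\tilde v\|_2\leq(4u_*v_*)^{1-r'/2} \ .
\end{equation}
Here $1-r'/2=r'(1/2-1/r)$, while Eq.~(\ref{near}) gives
$\mu\geq(1-o(1))\,\nu^{-(1/2-1/r)}$. Thus $(u_*v_*)^{-r'}=O(\nu)$.
Passing to $\sT^\dagger$ if necessary, we may assume that
\begin{equation}
W:=v_*^{-r'}=O(\sqrt\nu) \ .
\end{equation}

{\it Step 3: the vector $v$ is nearly flat.}
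Put $y=v/v_*$, so that $\sum_jy_j^{r'}=W$. Let $J=\{j:y_j>1/2\}$, and
let $b\geq1$ be the number of elements of $J$. For fixed $\sigma$,
Eq.~(\ref{conc}) shows that the entries with $|y_j-1|\geq\sigma$
contribute $O(W/\nu)=o(1)$ to $\sum_jy_j^{r'}$. Hence $y_j\to1$
uniformly on $J$, and $y_j\to0$ uniformly outside $J$. It follows that
$W=b\,(1+o(1))$ and, since $r'<2$,
\begin{equation}
\frac\nu b\sum_{j\notin J}y_j^2\leq
\Bigl(\max_{j\notin J}y_j\Bigr)^{2-r'}\>\frac\nu b\>O(W/\nu)=o(1) \ .
\end{equation}
Multiply $y$ by a factor $1+o(1)$ so that $\sum_{j\in J}y_j=b$. Then
$\|y\|_{r'}^r=b^{r-1}(1+o(1))$, and there are positive numbers
$\varepsilon=o(1)$ such that
\begin{equation}
|y_j-1|\leq\varepsilon\quad(j\in J) \ ,\qquad
y_j\leq\varepsilon\quad(j\notin J) \ ,\qquad
\frac\nu b\sum_{j\notin J}y_j^2\leq\varepsilon^2 \ . \label{flat}
\end{equation}

{\it Step 4: a lower bound on $R$.}
For $\varepsilon\leq z\leq1$, define
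\begin{equation}
F(z):=\frac\nu b\>\Bigl\{b(1-z)^2+\sum_{j\notin J}y_j^2
-\sum_i(x_i-cbz)_+^2\Bigr\} \ .
\end{equation}
Apply Eq.~(\ref{split}) with $y_j'=y_j-1+z\geq0$ on $J$ and $y_j'=0$
outside $J$. Since $\|y'\|_1=bz$, this gives $F\geq0$. By
Eq.~(\ref{flat}), $F(1)\leq\varepsilon^2$. For $z\leq1-\varepsilon$,
this splitting is the cut at height $s=1-z$, and so
\begin{equation}
R(bz)=\frac b\nu\>F(z)\qquad(\varepsilon\leq z\leq1-\varepsilon)
\ . \label{rf}
\end{equation}

The function $F$ is continuously differentiable and piecewise
quadratic. Let $l(z)$ be the number of labels $i$ with $x_i>cbz$. Then
\begin{equation}
F''(z)/2=\nu-b\,l(z) \ .
\end{equation}
This is a nondecreasing function with values in $\theta+\mathbb{Z}$.
So there is $z_0\in[\varepsilon,1]$ such that $F''/2\leq\theta-1$ to
the left of $z_0$ and $F''/2\geq\theta$ to the right. We compare $F$
with
\begin{equation}
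F_0(z):=\theta(1-z)^2-(\sqrt\theta-z)_+^2 \ .
\end{equation}
Since $F_0''/2$ takes only the values $\theta-1$ and $\theta$, the
difference $D=F-F_0$ is concave on $[\varepsilon,z_0]$ and convex on
$[z_0,1]$.

On $[0,1]$ we have $0\leq F_0(z)\leq\min\{2z,(1-z)^2\}$. Hence
$D(\varepsilon)\geq-2\varepsilon$, $D(1)\leq\varepsilon^2$, and
$D\geq-\varepsilon^2$ on $[1-\varepsilon,1]$. For
$z_0\leq z<1-\varepsilon$, convexity gives
\begin{equation}
D(z)\geq D(1-\varepsilon)-(1-\varepsilon-z)\>
\frac{D(1)-D(1-\varepsilon)}{\varepsilon}
\geq-\varepsilon^2-2\varepsilon(1-\varepsilon) \ .
\end{equation}
Thus $D\geq-2\varepsilon$ on $[z_0,1]$. By concavity, the same bound
holds on $[\varepsilon,z_0]$.

Finally, $C_\alpha\int_0^\infty z^{r-3}(\eta-z)_+^2\,dz=\eta^r$, so that
$C_\alpha\int_0^1z^{r-3}F_0\,dz=\theta-\theta^\alpha$. The weight
$z^{r-3}$ is integrable on $[0,1]$. From Eq.~(\ref{rf}) we therefore
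obtain
\begin{equation}
C_\alpha\int_0^\infty t^{r-3}R\,dt\geq\frac{b^{r-1}}{\nu}\>C_\alpha
\int_\varepsilon^{1-\varepsilon}z^{r-3}(F_0-2\varepsilon)\,dz
=\frac{b^{r-1}}{\nu}\,\bigl(\theta-\theta^\alpha-o(1)\bigr) \ .
\end{equation}
Inserting this in Eq.~(\ref{star}) and dividing by
$\|y\|_{r'}^r=b^{r-1}(1+o(1))$ proves Eq.~(\ref{prop6}).

\section{Two constructions}

We first show that Corollary 8 is attained. Let
$q_1\geq\ldots\geq q_n>0$ be given. In $\mathbb{C}^n$, take the state
$\bsi=y=(\sqrt{q_1},\ldots,\sqrt{q_n})$, and let $\sN$ be the
measurement in the standard basis. We use the Helmert vectors
\cite{lanc}
\begin{equation}
\mathsf{h}_k=(\underbrace{1,\ldots,1}_{k},-k,0,\ldots,0)\quad(k<n)
\ ,\qquad \mathsf{h}_n=(1,\ldots,1) \ .
\end{equation}
They are mutually orthogonal. In the notation (\ref{akdef}), they
satisfy $\|\mathsf{h}_k\|_2^2=1/w_k$ and
$\langle\mathsf{h}_k,\bsi\rangle=a_k\geq0$.

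Each number $n!\,w_k$ is an integer. Let $\sM$ consist of $n!\,w_k$
copies of $\mathsf{h}_k\mathsf{h}_k^\dagger/n!$ for each $k$. These
operators sum to the identity. An outcome of type $k$ has probability
$a_k^2/n!$. If $a_k>0$, its row of the matrix (\ref{tdef}) is
$\mathsf{h}_k/\sqrt{n!}$. Hence $\gamma^{-2}=n!$ and
\begin{equation}
\sum\nolimits_ip_i^\alpha=
\gamma^{2\alpha-2}\sum\nolimits_kw_k\,a_k^{2\alpha} \ .
\end{equation}
By Eq.~(\ref{finsum}), $H_\alpha(p)=-2\ln\gamma-K_\alpha(q)$ for all
$\alpha>1/2$. This is the equality claimed in Corollary 8.

Next we construct the bases used in Theorem 10. In dimension
$d>\nu$, consider the unit vector
$\mathsf{z}=(c,\ldots,c,c\sqrt\theta,0,\ldots,0)$, in which $c$ occurs
$\lfloor\nu\rfloor$ times. Let $\mathsf{f}_1,\ldots,\mathsf{f}_d$ be
the Fourier basis, with $\mathsf{f}_1=d^{-1/2}(1,\ldots,1)$. Let
$\mathsf{n}_j$ be the image of $\mathsf{f}_j$ under the reflection
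that exchanges $\mathsf{f}_1$ and $\mathsf{z}$. Explicitly,
\begin{equation}
\mathsf{n}_1=\mathsf{z} \ ,\qquad
\mathsf{n}_j=\mathsf{f}_j-
\frac{\langle\mathsf{z},\mathsf{f}_j\rangle}
{1-\langle\mathsf{z},\mathsf{f}_1\rangle}\>(\mathsf{z}-\mathsf{f}_1)
\quad(j>1) \ .
\end{equation}
We have $|\langle\mathsf{z},\mathsf{f}_j\rangle|\leq
\|\mathsf{z}\|_1\,d^{-1/2}$ for all $j$, and $\|\mathsf{z}\|_1$ does
not depend on $d$. So the entries of the $\mathsf{n}_j$ with $j>1$ are
uniformly $O(d^{-1/2})$. For large $d$, the maximal overlap between
the standard basis and $\{\mathsf{n}_j\}$ is therefore exactly $c$.
Take these bases as $\sM$ and $\sN$. The state $\mathsf{n}_1$ then
generates the distributions used in the proof of Theorem 10.

\end{document}
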